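# A short proof of Gibbs measure invariance for the cubic Schrödinger equation on the line with integrable coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cacciafesta and de Suzzoni proved that $i\partial_tu+\partial_x^2u=\chi|u|^2u$ on $\mathbb R$ has an invariant Gibbs measure, carried by data outside $L^2$ for which the equation is globally well-posed. They assume that $\chi\ge0$ is decaying and sufficiently smooth. We give a short, self-contained proof that works for every $0\le\chi\in L^1$. It rests on the bound $|t|^{-1/2}$ for the Schrödinger kernel, the inequalities of Hölder and Gronwall, and Liouville's theorem in finite dimensions.

## 1. Introduction

We study
$$
i\partial_tu+\partial_x^2u=\chi(x)|u|^2u,\qquad (t,x)\in\mathbb R^2. \tag{1}
$$
Write $\langle x\rangle=(1+x^2)^{1/2}$. The operators $L(t)=e^{it\partial_x^2}$ and $D=(1-\partial_x^2)^{1/2}$ act on the space $\mathcal S'$ of tempered distributions, and $Lf$ denotes the map $t\mapsto L(t)f$. As in [1], $X=X^{-1/2-}$ is the space of $f\in\mathcal S'$ with finite norms
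$$
p_\sigma(f)=\|\langle t\rangle^{-2}\langle x\rangle^{-2}D^\sigma Lf\|_{L^2_{t,x}},\qquad \sigma=-\tfrac12-\tfrac1l,\quad l=1,2,\dots
$$

### Previous results

Cacciafesta and de Suzzoni [1, Theorem 1] construct a measure $\rho$ with three properties: $\rho(L^2)=0$; equation (1) is globally well-posed on the support of $\rho$, meaning a set of full measure; and the flow preserves $\rho$ on the Borel sets of $X$. They assume $0\le\chi\lesssim\langle x\rangle^{-\alpha}$ and $|D^{s_0}\chi|\lesssim\langle x\rangle^{-\alpha}$ with $\alpha>1$ and $s_0>1/4$. (Their §1.1 imposes these bounds on $\chi^{1/3}$.)

Their proof uses Strichartz estimates on large tori, approximate finite speed of propagation, local well-posedness and approximation in fractional Sobolev spaces, and an induction over shrinking time steps with decreasing regularity.

I know of no other proof of this theorem. The closest results are the following.

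- For $\chi\equiv1$, which is a different problem and is not treated here, invariance is due to Bourgain [4]. Bringmann and Staffilani [5] simplified part of his argument and extended it to the quintic equation. Both build on the periodic theory [3] and on sup-norm growth estimates.
- Compactness arguments give stationary weak solutions, without uniqueness [2, 6].
- Ammari, Farhat and Sohinger [7] obtain almost sure global solutions from an infinite-dimensional superposition principle. Uniqueness must be supplied separately, and their application to Gibbs measures assumes a compact resolvent.

### Statement

Assume only that $0\le\chi\in L^1(\mathbb R)$. Let $W$ be complex white noise, so that $\int g\,dW$ is a circular complex Gaussian of variance $\|g\|_{L^2}^2$. Put
$$
e_\xi(t,x)=e^{i(x\xi-t\xi^2)},\qquad z(t,x)=\int_{\mathbb R}\frac{e_\xi(t,x)}{\langle\xi\rangle}\,dW(\xi),\qquad \varphi=z(0,\cdot),
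$$
taking a jointly measurable version of the mean-square continuous field $z$. Define
$$
V(f)=\frac1{4\pi}\int\chi|f|^4\,dx,\qquad 
\rho(A)=\frac{\mathbb E\big[1_A(\varphi)\,e^{-V(\varphi)}\big]}{\mathbb E\big[e^{-V(\varphi)}\big]}.
$$
Since $\mathbb EV(\varphi)<\infty$, this is a probability measure equivalent to the law of $\varphi$. It is the Gibbs measure of [1]. (The weight in [1, §2.4] is printed with $1/2\pi$. The Hamiltonian in [1, §2.5] has $1/4\pi$, which is the constant that matches (1).)

We work with the finite measure $dm=(\chi+\langle x\rangle^{-2})\,dx$ and the spaces
$$
B=L^8(m),\qquad \mathcal B_T=L^8([-T,T]\times\mathbb R,\ dt\,dm).
$$
The norm of $\mathcal B_T$ is written $\|\cdot\|_T$. A *solution* on $[-T,T]$ with datum $u_0\in\mathcal S'$ is a function $u\in\mathcal B_T$ such that, for all $|t|\le T$,
$$
u(t)=L(t)u_0-i\int_0^tL(t-s)\big(\chi|u|^2u\big)(s)\,ds\quad\text{in }\mathcal S'. \tag{2}
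$$
The integral makes sense because $\chi|u|^2u\in L^1_{t,x}$. A *global solution* is a solution on every $[-T,T]$.

**Theorem.** *Let $0\le\chi\in L^1(\mathbb R)$, and let $\Sigma$ be the set of $u_0\in X\setminus L^2$ that have a global solution.*

*(a) $\rho(L^2)=0$, the set $\Sigma$ is Borel in $X$, and $\rho(\Sigma)=1$.*

*(b) Solutions are unique on every $[-T,T]$. For $u_0\in\Sigma$, the solution $u(t)=\psi(t)u_0$ satisfies*
$$
v:=u-Lu_0\in C(\mathbb R;H^{1/2})\cap L^\infty_{\rm loc}(\mathbb R;L^\infty).
$$
*Given $u_0\in\Sigma$ and $T$, there are $\delta,M>0$ such that for every $\tilde u_0\in\Sigma$ with $\|L(u_0-\tilde u_0)\|_T\le\delta$,*
$$
\|u-\tilde u\|_T+\sup_{|t|\le T}\|v(t)-\tilde v(t)\|_{H^{1/2}\cap L^\infty}\le M\|L(u_0-\tilde u_0)\|_T.
$$

*(c) The maps $\psi(t)$ form a group of Borel bijections of $\Sigma$, and $\rho(\psi(t)^{-1}A)=\rho(A)$ for every Borel set $A\subset X$ and every $t\in\mathbb R$.*

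This contains [1, Theorem 1]. Either form of the hypothesis there gives $\chi\in L^1\cap L^\infty$. The solution class there is
$$
u-Lu_0\in C([-T,T];H^s)\cap L^p([-T,T];L^\infty),\qquad \tfrac14<s<\tfrac12,\quad p>4,
$$
and our solutions belong to it by (b). Conversely, this space lies in $L^\infty_tL^4_x\cap L^4_tL^\infty_x\subset L^8_{t,x}$, hence in $\mathcal B_T$ when $\chi$ is bounded. So for data in $\Sigma$ we also have uniqueness in that class. As in [1, §3.3], dependence on the data is measured by a space-time norm of their free evolution.

### What is new

The main contribution is the proof. It also removes all smoothness and pointwise decay assumptions on $\chi$, and it gives $v(t)\in H^{1/2}$.

We regard (2) as a Volterra equation over a finite measure space and replace its kernel by a Riemann sum. The result is a finite-dimensional Hamiltonian system. The kernels converge in norm, so the approximate solutions satisfy the *true* integral equation up to a small error. One Gronwall inequality then gives convergence on any time interval. No local existence theory, Strichartz estimate, propagation estimate, iteration in time or compactness argument is needed.

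Several ingredients are borrowed. The Volterra viewpoint is standard for concentrated nonlinearities [8, 9]. Using truncated Gibbs measures for a priori bounds is Bourgain's idea [3], and we use the time-integrated form found in [6]. Bourgain and Bulut [10] used such bounds to prove convergence of truncated solutions without Picard iteration. The discretization of $\varphi$ is the one in [1]. No result of these papers is used.

Sections 2–4 prove uniqueness, global existence and invariance. Section 5 checks the remaining assertions. Constants $C$ depend only on $T$ and $\|\chi\|_{L^1}$, and are nondecreasing in $T$.

## 2. A stability estimate

For a kernel $G(t,x)$, define
$$
N_Gu(t,x)=-i\int_0^t\!\!\int_{\mathbb R} G(t-s,x-y)\,(|u|^2u)(s,y)\,\chi(y)\,dy\,ds,
$$
$$
G^*_T(x)=\Big(\int_{-T}^T\int_{\mathbb R}|G(s,x-y)|^{8/5}\chi(y)\,dy\,ds\Big)^{5/8},\qquad [G]_T=\|G_T^*\|_B.
$$
Hölder's inequality with $\frac58+\frac38=1$ gives
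$$
\|N_Gu(t)\|_B\le[G]_T\,\|u\|_T^3\qquad(|t|\le T). \tag{3}
$$

The kernel of $L(t)$ is $K(t,x)=(4\pi it)^{-1/2}e^{ix^2/4t}$. Put
$$
N=N_K,\qquad \Phi(u)=u-Nu.
$$
Equation (2) reads $\Phi(u)=Lu_0$. It suffices to have this identity for almost every $t$, since $L(t)u_0+Nu(t)$ is then a representative of $u$ that satisfies (2) for every $t$.

**Lemma 1.** *If $\|u\|_T,\|w\|_T\le R$, then*
$$
\|Nu(t)-Nw(t)\|_{L^\infty}\le CR^2\|u-w\|_{|t|}\qquad(|t|\le T), \tag{4}
$$
$$
\|u-w\|_T\le 2e^{CR^{16}}\,\|\Phi(u)-\Phi(w)\|_T. \tag{5}
$$
*In particular, $\Phi$ is continuous on $\mathcal B_T$ and solutions are unique.*

*Proof.* We have $K_T^*\le C$, because $|s|^{-4/5}$ is locally integrable and $\chi\in L^1$. Also
$$
\big||a|^2a-|b|^2b\big|\le(|a|+|b|)^2|a-b|.
$$
So (4) follows from Hölder's inequality.

Let $\varepsilon=\|\Phi(u)-\Phi(w)\|_T$. Since $m$ is finite, (4) gives
$$
\|u-w\|_\tau^8\le2^7\varepsilon^8+CR^{16}\int_0^\tau\|u-w\|_t^8\,dt\qquad(0\le\tau\le T).
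$$
Gronwall's inequality yields (5). ∎

## 3. Finite-dimensional approximation

For $n\in\mathbb N$ and a mesh $h=h_n\in\{\frac1n,\frac1{n+1},\dots\}$, let $\Gamma=h\mathbb Z\cap[-n,n)$ and
$$
K_n=\frac h{2\pi}\sum_{\xi\in\Gamma}e_\xi,\qquad 
z_n=\sum_{\xi\in\Gamma}\frac{W([\xi,\xi+h))}{\langle\xi\rangle}\,e_\xi,\qquad \varphi_n=z_n(0).
$$

**Lemma 2.** *The meshes can be chosen so that, for all $T$ and $t$,*
$$
[K_n-K]_T\to0,\qquad \mathbb E\|z_n-z\|_T^8\to0,\qquad \mathbb E\|z_n(t)-z(t)\|_B^8\to0.
$$
*Moreover, $\mathbb E\|\varphi_n\|_B^8+\mathbb EV(\varphi_n)\le C$.*

*Proof.* Suppose that $G_j\to0$ pointwise for $t\neq0$, and that $|t|^{1/2}G_j$ is uniformly bounded for $|t|\le T$. Then $[G_j]_T\to0$, by dominated convergence first in $(s,y)$ and then in $x$. We use this twice.

First, completing the square gives
$$
Q_n(t,x):=\frac1{2\pi}\int_{-n}^ne_\xi(t,x)\,d\xi=\frac{e^{ix^2/4t}}{2\pi|t|^{1/2}}\int_{b_-}^{b_+}e^{-i\,\mathrm{sgn}(t)\eta^2}d\eta,\qquad b_\pm=|t|^{1/2}\Big(\pm n-\frac x{2t}\Big).
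$$
The Fresnel integral is bounded uniformly in its endpoints and tends to $\sqrt\pi\,e^{-i\,\mathrm{sgn}(t)\pi/4}$. Hence $[Q_n-K]_T\to0$.

Second, fix $n$ and let $h\to0$. The Riemann sums $K_n$ are bounded by $n/\pi$ and converge pointwise to $Q_n$. So we can choose $h_n$ with $[K_n-Q_n]_n\le1/n$. Then $[K_n-K]_T\to0$ for every $T$.

Finally, $z_n(t,x)$ is the Wiener integral of a step function of $\xi$. This step function is bounded by $2\langle\xi\rangle^{-1}$ and converges pointwise to $e_\xi(t,x)\langle\xi\rangle^{-1}$. So the variances of $z_n(t,x)$ and $z(t,x)$ are at most $4\pi$, and the variance of their difference tends to $0$. A circular Gaussian $g$ satisfies $\mathbb E|g|^{2k}=k!\,(\mathbb E|g|^2)^k$. Since $m$ is finite, the remaining claims follow from Fubini's theorem and dominated convergence. ∎

Fix these meshes. On $\mathbb C^\Gamma$ consider the polynomial Hamiltonian
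$$
H(a)=\frac1h\sum_{\xi\in\Gamma}\xi^2|a_\xi|^2+V(f_a),\qquad f_a(x)=\sum_{\xi\in\Gamma}a_\xi e^{ix\xi},
$$
and the Hamiltonian system
$$
i\dot a_\xi=h\,\frac{\partial H}{\partial\bar a_\xi}=\xi^2a_\xi+\frac h{2\pi}\int_{\mathbb R} e^{-iy\xi}\,(|f_a|^2f_a)(y)\,\chi(y)\,dy.
$$
It conserves $H$. It also conserves $S(a)=h^{-1}\sum|a_\xi|^2$, because $H(e^{i\theta}a)=H(a)$. The flow is therefore global, and by Liouville's theorem it preserves the measure $e^{-S-H}\,da$.

Start the system at $a_\xi(0)=\langle\xi\rangle^{-1}W([\xi,\xi+h))$ and put $u_n(t)=f_{a(t)}$. Variation of constants gives
$$
u_n=z_n+N_{K_n}u_n. \tag{6}
$$
The vector $a(0)$ has density proportional to $\exp(-h^{-1}\sum\langle\xi\rangle^2|a_\xi|^2)$. Multiplying this by $e^{-V(f_a)}$ gives exactly $e^{-S-H}$. Hence, for every $t$ and every Borel function $F\ge0$ on $B$,
$$
\mathbb E\big[F(u_n(t))\,e^{-V(\varphi_n)}\big]=\mathbb E\big[F(\varphi_n)\,e^{-V(\varphi_n)}\big]. \tag{7}
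$$

Take $F=\|\cdot\|_B^8$ and integrate over $|t|\le T$. By Lemma 2,
$$
\mathbb E\big[\|u_n\|_T^8\,e^{-V(\varphi_n)}\big]\le C.
$$
Markov's inequality now gives, for $R>1$ and uniformly in $n$,
$$
\mathbb P(\|u_n\|_T>R)\le\mathbb P\big(V(\varphi_n)>\log R\big)+\mathbb P\big(\|u_n\|_T^8\,e^{-V(\varphi_n)}>R^7\big)\le\frac C{\log R}. \tag{8}
$$

## 4. Passing to the limit

**The free field.** The Wiener integral is a bounded linear map, so it commutes with integration in $x$ against a Schwartz function. Testing against the Hermite functions shows that, for each $t$ and each $\sigma\le0$,
$$
D^\sigma L(t)\varphi=\int e_\xi(t,\cdot)\,\langle\xi\rangle^{\sigma-1}\,dW(\xi)\quad\text{almost surely}. \tag{9}
$$
By Fubini's theorem, almost surely (9) holds for almost every $t$. In particular, $L\varphi=z$ in $\mathcal B_T$.

**Global existence.** Rewrite (6) as
$$
\Phi(u_n)=z_n+r_n,\qquad r_n=N_{K_n-K}\,u_n.
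$$
By (3), (8) and Lemma 2,
$$
\sup_{|t|\le T}\|r_n(t)\|_B\le[K_n-K]_T\,\|u_n\|_T^3\longrightarrow0\quad\text{in probability}. \tag{10}
$$
Thus $\Phi(u_n)\to z$ in $\mathcal B_T$ in probability. By (5) and (8), for $\varepsilon>0$ and $R>1$,
$$
\mathbb P(\|u_n-u_k\|_T>\varepsilon)\le\frac{C}{\log R}+\mathbb P\Big(2e^{CR^{16}}\|\Phi(u_n)-\Phi(u_k)\|_T>\varepsilon\Big).
$$
Let $n,k\to\infty$ and then $R\to\infty$. This shows that $(u_n)$ is Cauchy in probability in the Banach space $\mathcal B_T$, so it converges in probability to some $u$.

Since $\Phi$ is continuous, $\Phi(u)=z=L\varphi$ almost surely. The limits for $T=1,2,\dots$ are consistent. Hence, almost surely, $u(t)=L(t)\varphi+Nu(t)$ is a global solution with datum $\varphi$.

**Invariance.** Fix $t$. By Lemma 2, (10), (4) and (9),
$$
u_n(t)=z_n(t)+r_n(t)+Nu_n(t)\longrightarrow z(t)+Nu(t)=u(t)
$$
in $B$ in probability. Also $\varphi_n\to\varphi$ in $B$ in probability, and $V$ is continuous and nonnegative on $B$. For bounded continuous $F\ge0$, bounded convergence in (7) gives
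$$
\mathbb E\big[F(u(t))\,e^{-V(\varphi)}\big]=\mathbb E\big[F(\varphi)\,e^{-V(\varphi)}\big]. \tag{11}
$$
Such functions determine finite Borel measures on $B$, so (11) holds for every Borel $F\ge0$.

## 5. Completion of the proof

**The data lie in $X\setminus L^2$.** The field in (9) has variance at most $\pi$ at every point. So $\mathbb E\,p_\sigma(\varphi)^2<\infty$, and $\varphi\in X$ almost surely.

Suppose that the event $\Omega_\lambda=\{\|\varphi\|_{L^2}^2\le\lambda\}$ has probability $2c>0$ for some $\lambda<\infty$. The law of $\varphi(x)$ is a nondegenerate Gaussian that does not depend on $x$. Hence there is $\varepsilon>0$ with $\mathbb P(|\varphi(x)|<\varepsilon)\le c$ for all $x$. Then
$$
\lambda\ge\int_{\mathbb R}\mathbb E\big[1_{\Omega_\lambda}|\varphi(x)|^2\big]dx\ge\int_{\mathbb R}c\,\varepsilon^2\,dx=\infty,
$$
a contradiction. So $\varphi\notin L^2$ almost surely. Together with Section 4, this shows that $\varphi\in\Sigma$ almost surely.

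**Regularity.** By (4) with $w=0$, the function $v=Nu$ is bounded for $|t|\le T$. For the $H^{1/2}$ bound we use the standard proof of local smoothing [11]. For an interval $I\subset[-T,T]$ and $g\in L^2(I)$,
$$
\int_{\mathbb R}\langle\xi\rangle\Big|\int_Ie^{is\xi^2}g(s)\,ds\Big|^2d\xi\le C\|g\|_{L^2(I)}^2.
$$
On $|\xi|\le1$ this is the Cauchy–Schwarz inequality. On $\pm\xi>1$, use $\langle\xi\rangle\le2|\xi|$, substitute $\tau=\xi^2$ and apply Plancherel's theorem.

For a function $g(s,y)$, the Fourier transform of $\int_IL(-s)(\chi g(s))\,ds$ is
$$
\int_{\mathbb R}\chi(y)\,e^{-iy\xi}\int_Ie^{is\xi^2}g(s,y)\,ds\,dy.
$$
The inequalities of Minkowski and Hölder therefore give
$$
\Big\|\int_IL(-s)(\chi g(s))\,ds\Big\|_{H^{1/2}}\le C\int\|g(\cdot,y)\|_{L^2(I)}\,\chi(y)\,dy\le C\|g\|_{L^{8/3}(I\times\mathbb R,\,ds\,dm)}.
$$
With $g=|u|^2u$ and $|I|\to0$, this shows that $L(-t)v(t)$, and hence $v(t)$, is continuous in $H^{1/2}$. With $g=|u|^2u-|w|^2w$, it shows that (4) also holds with $H^{1/2}$ in place of $L^\infty$.

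**Dependence on the data.** Let $R=\|u\|_T+1$, let $\Lambda=2e^{CR^{16}}$ be the constant in (5), and let $\delta=1/(2\Lambda)$. The function $d(\tau)=\|u-\tilde u\|_\tau$ is continuous on $[0,T]$ and $d(0)=0$. Whenever $d(\tau)\le1$, estimate (5) on $[-\tau,\tau]$ gives
$$
d(\tau)\le\Lambda\|L(u_0-\tilde u_0)\|_T\le\tfrac12.
$$
So $d$ never reaches $1$, and this bound holds at $\tau=T$. Applying (4) in $L^\infty$ and in $H^{1/2}$ completes the proof of (b).

**The group property.** Let $u_0\in\Sigma$. By (2), $u(\tau+\cdot)$ is a global solution with datum $u(\tau)=L(\tau)u_0+v(\tau)$, and $v(\tau)\in L^2\subset X$. The map $L(\tau)$ is a bijection of $L^2$. It is also a bijection of $X$, because the weights $\langle t-\tau\rangle$ and $\langle t\rangle$ are comparable. Hence $u(\tau)\in X\setminus L^2$, so $u(\tau)\in\Sigma$. Uniqueness gives $\psi(t)\psi(\tau)=\psi(t+\tau)$.

**Measurability.** Let $E$ be the space of $f\in\mathcal S'$ with finite norms $\|Lf\|_T$, $T\in\mathbb N$. Each of $B$, $L^2$, $X$ and $E$ is a separable Fréchet space continuously embedded in $\mathcal S'$. For $X$ and $E$, the embedding follows from Hölder's inequality and the identity
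$$
\langle f,\phi\rangle=\int_0^1\big\langle D^\sigma L(t)f,\ D^{-\sigma}L(-t)\phi\big\rangle\,dt\qquad(\phi\in\mathcal S),
$$
where the pairing is bilinear and $\sigma=0$ for $E$. Cauchy sequences therefore converge in $\mathcal S'$. It follows that the defining norms identify $X$ and $E$ with closed subspaces of countable products of separable Lebesgue spaces.

The Lusin–Souslin theorem [12, Theorem 15.1] says that a continuous injection between Polish spaces maps Borel sets to Borel sets. Apply it to the map sending $f$ to its sequence of Hermite coefficients in $\mathbb C^{\mathbb N}$. Let $\mathcal C$ be the $\sigma$-algebra on $\mathcal S'$ generated by these coefficients. We conclude that a subset of any of the four spaces is Borel in that space if and only if it belongs to $\mathcal C$.

By Lemma 1, the set $\Phi(\{\|u\|_T\le R\})$ is closed in $\mathcal B_T$. By uniqueness, the set of data with a global solution is
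$$
\bigcap_{T\in\mathbb N}\ \bigcup_{R\in\mathbb N}\big\{f\in E:\ Lf|_{[-T,T]}\in\Phi(\{\|u\|_T\le R\})\big\},
$$
which is Borel in $E$. Hence $\Sigma\in\mathcal C$, so $\Sigma$ is Borel in $X$. Since $\varphi\in\Sigma$ almost surely, (a) follows.

By (b), the map $\psi(t):\Sigma\to\mathcal S'$ is continuous for the topology of $E$, so it is $\mathcal C$-measurable. Finally, if $A\subset X$ is Borel, then $A\cap B$ is Borel in $B$. Taking $F=1_{A\cap B}$ in (11) gives $\rho(\psi(t)^{-1}A)=\rho(A)$. This proves (c). ∎

**Remark.** Integrability of $\chi$ is necessary for this definition of $\rho$. If $\chi\ge0$ and $\int\chi=\infty$, the argument for $\varphi\notin L^2$, applied to $\int\chi|\varphi|^4$, shows that $V(\varphi)=\infty$ almost surely.
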